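\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Dist}{Dist}
\newcommand{\Ex}{\mathbb{E}}

\title{The Price of Anarchy in Cooperative\\ Network Creation Games is $\lg^{2-o(1)} n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cooperative network creation game on a complete host graph. Here $n$ selfish players may share the price $\alpha$ of any link, and each also pays the sum of its distances to the others. Demaine, Hajiaghayi, Mahini, and Zadimoghaddam bounded the price of anarchy of collaborative equilibria by $O(\lg^{3.32}n)$ for $\alpha=O(n)$, and left open whether it is constant. We determine the correct exponent.

First, we prove that the price of anarchy is $O(\lg^2 n/(\lg\lg n)^2)$ for every $\alpha$, and that equilibria have diameter $O(\lg n/\lg\lg n)$ for $\alpha=O(n)$.

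Second, for infinitely many $n$, we construct equilibria with $\alpha=\Theta(n)$ that cost $\Omega(\lg^2 n/(\lg\lg n)^4)$ times the optimum. They also show that the diameter bound is tight.
\end{abstract}

\section{Introduction}

A network costs something to build and something to use. In the \emph{network creation games} of Fabrikant et al.~\cite{FLMPS}, the nodes weigh these two costs selfishly: links are bought at price $\alpha$, and each node pays its total distance to the other nodes. The \emph{price of anarchy} compares the worst stable outcome with the best network.

In the \emph{cooperative} version, due to Albers et al.~\cite{AEEMR}, any player may contribute to any link. Demaine et al.~\cite{DHMZ} proposed \emph{collaborative equilibria} for this version, in which no coalition profits from renegotiating one link. These equilibria are local minima of the social cost under insertion or deletion of an edge. Their price of anarchy therefore also measures the quality of the simplest local search for this network design problem.

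\paragraph{Previous work.}
For complete host graphs, Albers et al.~\cite{AEEMR} gave a polynomial upper bound. The main result of Demaine et al.~\cite{DHMZ} is a polylogarithmic one. For $\alpha=O(n)$ they bound the price of anarchy by $O(\lg^{1+\lg 5}n)$ and the diameter by $O(\lg^{\lg 5}n)$. They obtain a constant for $\alpha\le n^{1-\varepsilon}$ and for $\alpha\ge n\lg^{2+2\lg 6}n$, and suggest that a constant might hold throughout. We know of no later improvement, and of no superconstant lower bound for complete host graphs.

Related games behave differently. The best general bound for the unilateral game is $2^{O(\sqrt{\lg n})}$ \cite{DHMZ12}. Schlegel~\cite{S} recently showed that a bound of this form is tight when players pay their maximum distance. Friedrich et al.~\cite{FGLZ} study coalitions in the bilateral game, where only the endpoints pay for a link.

\paragraph{Our results.}
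We show that the price of anarchy, maximized over $\alpha$, is $O(\lg^2 n/(\lg\lg n)^2)$, and that it is $\Omega(\lg^2 n/(\lg\lg n)^4)$ for infinitely many $n$. Thus it is not constant, and the exponent is exactly $2$. A gap of $(\lg\lg n)^2$ remains, which we have not been able to close. For the diameter at $\alpha=\Theta(n)$, our bounds match up to a constant factor. Table~\ref{tab} compares the results with the earlier ones.

The upper bound (Section~\ref{sec:upper}) replaces region growing by an entropy argument. It tracks how much a vertex of a random shortest path reveals about the two ends of the path.

The lower bound (Section~\ref{sec:lower}) comes from the creation cost. We build a dense graph in which a typical shortest path has many edges whose deletion forces a long detour. A dense graph has many nearly shortest paths, so we steer these paths toward an exceptional set of pairs. This idea is adapted from the dense graphs covered by induced matchings of Birk, Linial, and Meshulam~\cite{BLM} and of Alon, Moitra, and Sudakov~\cite{AMS}. We also use butterfly networks, random lifts, and the switching argument of Erd\H{o}s and Sachs~\cite{ES}.

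\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
 & Bound in \cite{DHMZ} & New upper bound & New lower bound\\ \hline
Price, $\alpha=\Theta(n)$ & $O(\lg^{3.32}n)$ & $O(\lg^2 n/(\lg\lg n)^2)$ & $\Omega(\lg^2 n/(\lg\lg n)^4)$\\
Diameter, $\alpha=\Theta(n)$ & $O(\lg^{2.32}n)$ & $O(\lg n/\lg\lg n)$ & $\Omega(\lg n/\lg\lg n)$\\
Price, $\alpha\le n^{1-\varepsilon}$ & $O(\varepsilon^{-3.32})$ & $O(\varepsilon^{-2})$ & \\
Price is $O(1)$ for & $\alpha\ge n\lg^{7.17}n$ & $\alpha\ge n\lg^4 n$ &
\end{tabular}
\caption{Price of anarchy and equilibrium diameter in complete host graphs.}\label{tab}
\end{table}

\section{Model}

Each of $n$ players offers a nonnegative payment for each pair of players. A pair becomes an edge if its offers total at least $\alpha$, and the payments are then scaled to total exactly $\alpha$. A player's cost is its payments for the edges built plus the sum of its distances in the resulting graph $G$. Disconnected graphs have infinite cost and are not considered. The social cost is $\alpha|E(G)|+\Dist(G)$, where $\Dist(G)=\sum_{x,y}d(x,y)$ runs over ordered pairs. The social optimum is $\Theta(\alpha n+n^2)$, as a star shows.

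A joint strategy is a \emph{collaborative equilibrium} if no coalition profits by changing its offers for a single pair. ``Profits'' may mean that every member gains, or that some member gains and none loses. Our results hold under both readings. We call the resulting $G$ an \emph{equilibrium graph}. The price of anarchy is the largest social cost of an equilibrium divided by the optimum.

\section{Preliminaries}

Let $N_t(u)$ be the set of vertices within distance $t$ of $u$, and let $z_+=\max\{z,0\}$. The \emph{gain} of a nonedge $e$ is $\Dist(G)-\Dist(G+e)$. The \emph{loss} of an edge $e$ is $\Dist(G-e)-\Dist(G)$.

\begin{lemma}\label{local}
In an equilibrium graph, every gain is at most $\alpha$ and every loss is at least $\alpha$. Conversely, a connected graph in which all these inequalities are strict is an equilibrium graph.
\end{lemma}

\begin{proof}
If a gain exceeds $\alpha$, the players who benefit can split the price in proportion to their benefits. If a loss is less than $\alpha$, some player pays more for the edge than it is worth to that player, and withdraws.

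For the converse, split the price of each edge in proportion to the individual losses (equally among all players for a bridge). Deleting the edge hurts everyone who pays for it. A coalition that keeps the edge cannot lower its total payment. A coalition that adds an edge pays more than it gains.
\end{proof}

In particular, all vertices $u,v$ of an equilibrium graph satisfy
\begin{equation}\label{add}
\sum_{x,y}\bigl(d(x,y)-d(x,u)-1-d(v,y)\bigr)_+\le\alpha .
\end{equation}
The next lemma is from \cite{DHMZ}; we include its short proof.

\begin{lemma}\label{girth}
For every integer $g\ge1$, an equilibrium graph has social cost at most $\alpha(n+n^{1+1/g})+(2g+1)\Dist(G)$.
\end{lemma}

\begin{proof}
By the Moore bound, at most $n+n^{1+1/g}$ edges lie on no cycle of length at most $2g$. Fix a shortest path for each pair. The loss of any other edge is at most $2g$ times the number of these paths through it. Hence the other edges cost at most $2g\Dist(G)$ in total.
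\end{proof}

Next we show that most distances are nearly equal. A similar phenomenon was used for swap equilibria by Alon et al.~\cite{ADHL}.

\begin{lemma}\label{conc}
Let $G$ be an equilibrium graph, let $s=1+2\sqrt{\alpha/n}$, and let $r=\lceil 12s\rceil$. There is an integer $\ell$ such that at least half of all ordered pairs have distance in $[\ell,\ell+r]$, and the diameter is at most $2(\ell+r)$.
\end{lemma}

\begin{proof}
Fix $u,v$ and put $\delta_y=d(u,y)-d(v,y)$. If $x$ is at distance $i$ from $u$ on a shortest path to $y$, then $(x,y)$ contributes $(\delta_y-1-2i)_+$ to \eqref{add}. Summing over $i$ and $y$ gives $\sum_y(\delta_y-1)_+^2\le4\alpha$. Hence $\frac1n\sum_y(\delta_y)_+\le s$.

Let $\bar d(u)$ be the average distance from $u$, and let $\bar d$ be the overall average. Then $|\bar d(u)-\bar d|\le s$. For independent uniform vertices $X,X',Y$ we have
\[
\Ex|d(X,Y)-\bar d(Y)|\le\Ex|d(X,Y)-d(X',Y)|\le2s .
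\]
Thus $\Ex|d(X,Y)-\bar d|\le3s$, and by Markov's inequality we may take $\ell=\lceil\bar d-6s\rceil$. Finally, $d(u,v)\le\bar d(u)+\bar d(v)\le2(\ell+r)$.
\end{proof}

\section{Upper Bounds in Complete Graphs}\label{sec:upper}

In this section we bound the diameter and the price of anarchy in terms of
\[
\Lambda=1+\frac{\lg n}{\lg(\lg n+n/\alpha)} .
\]
We write $\mathbf H$ for entropy and $I$ for mutual information. We use one standard fact. If a random variable $Z$ with law $p$ always lies in a set $A(X)$, then
\begin{equation}\label{kl}
\Ex\lg p(A(X))\ge-I(X;Z).
\end{equation}
Indeed, a distribution supported on $A$ has relative entropy at least $-\lg p(A)$ with respect to $p$.

\begin{lemma}\label{diam}
Every equilibrium graph has diameter $O\bigl((1+\sqrt{\alpha/n})\,\Lambda\bigr)$.
\end{lemma}

\begin{proof}
Take $\ell$ and $r$ from Lemma~\ref{conc}, and put $m=\lfloor\ell/r\rfloor-3$. It suffices to prove $m=O(\Lambda)$, so assume $m\ge1$.

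Let $(X,Y)$ be uniform among the pairs with distance in $[\ell,\ell+r]$. Then $\mathbf H(X,Y)\ge2\lg n-1$, so $I(X;Y)\le1$. Fix a shortest path for each pair. For $0\le j\le m+2$, let $Z_j$ be uniform among the $r$ vertices of the path whose distance from $X$ lies in $[jr,(j+1)r)$. Put $a_j=(j+1)r-1$ and $b_j=\ell-(j+2)r$. Then $Z_j\in N_{a_j}(X)$ and $Z_{j+3}\in N_{b_j}(Y)$.

Suppose that $u\in N_{a_j}(X)$ and $v\in N_{b_j}(Y)$ for $c\ge1$ values of $j$. Use the smallest of these values for $u$ and the largest for $v$. This gives $d(X,u)+1+d(v,Y)\le\ell-cr$. Averaging \eqref{add} over $u\sim p$ and $v\sim p'$, we obtain, for any distributions $p$ and $p'$,
\begin{equation}\label{avg}
\sum_{j=0}^{m-1}\Ex\bigl[p(N_{a_j}(X))\,p'(N_{b_j}(Y))\bigr]\le\frac{2\alpha}{rn^2}.
\end{equation}
Let $J$ be independent and uniform in $\{0,\dots,m-1\}$, and put $U=Z_J$ and $V=Z_{J+3}$. We combine \eqref{avg} with Jensen's inequality and \eqref{kl} in two ways. First we use a single term, with the laws of $Z_j$ and $Z_{j+3}$, and average over $j$. Then we use all terms, with the laws of $U$ and $V$. This gives
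\begin{align}
I(X;U|J)+I(Y;V|J)&\ge\lg\frac{rn^2}{2\alpha},\label{e1}\\
I(X;U|J)+I(Y;V|J)+I(J;U)+I(J;V)&\ge\lg\frac{mrn^2}{2\alpha}.\label{e2}
\end{align}
On the other hand, $I(X;Z_j)+I(Y;Z_j)\le I(X,Y;Z_j)+I(X;Y)\le\mathbf H(Z_j)-\lg r+1$. Therefore
\begin{equation}\label{e3}
I(X;U|J)+I(Y;U|J)+I(J;U)\le\mathbf H(U)-\lg r+1\le\lg\frac{2n}{r},
\end{equation}
and the same holds for $V$. Adding \eqref{e1} and \eqref{e2} and subtracting both forms of \eqref{e3}, we get
\[
\bigl[I(X;U|J)-I(X;V|J)\bigr]+\bigl[I(Y;V|J)-I(Y;U|J)\bigr]\ge\lg\frac{mr^4n^2}{16\alpha^2}.
\]
Each bracket is an average over $j$ that telescopes, so it is at most $(3\lg n)/m$. Since $r\ge12+24\sqrt{\alpha/n}$, it follows that
\[
m\lg\bigl(2m\max\{1,n/\alpha\}\bigr)\le6\lg n .
\]
If $m\ge\sqrt{\lg n}$ or $n/\alpha\ge\lg n$, this gives $m=O(\Lambda)$. Otherwise $m<\sqrt{\lg n}=O(\Lambda)$.
\end{proof}

\begin{theorem}\label{upper}
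For every $\alpha$, the price of anarchy is $O(\Lambda^2)$, and hence $O(\lg^2n/(\lg\lg n)^2)$. For $\alpha\ge n$ it is also $O(1+\sqrt{n/\alpha}\,\lg^2n/\lg\lg n)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{girth} and~\ref{diam}, the price of anarchy is
\[
O\bigl(\min\{1,\alpha/n\}\,n^{1/g}+g\Lambda\min\{1,\sqrt{n/\alpha}\}\bigr).
\]
For $g=\lceil2\Lambda\rceil$ we have $n^{1/g}\le\sqrt{\lg n+n/\alpha}$, so the first term is $O(\Lambda)$. For the second claim, take $g=\lceil\lg n\rceil$.
\end{proof}

\section{Lower Bounds in Complete Graphs}\label{sec:lower}

In this section we prove the following theorem.

\begin{theorem}\label{lower}
For infinitely many $n$ there is an $\alpha\in[n/5,n/4]$ for which the price of anarchy is $\Omega(\lg^2n/(\lg\lg n)^4)$ and some equilibrium graph has diameter $\Omega(\lg n/\lg\lg n)$.
\end{theorem}

We arrange that a constant fraction of all shortest paths contain $k$ \emph{critical} edges, and that avoiding any of them lengthens the path by $2k$. A critical edge is then worth its price even if it serves only about $\alpha/k$ pairs. So there can be about $k^2n^2/\alpha$ of them. The critical edges lie in gadgets called routers. The rest of the graph keeps all distances small and all balls slowly growing, so that no new edge is worth its price.

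Throughout, $k$ is a large odd integer, $\lambda$ is the power of two in $[k^{40},2k^{40})$, and
\[
q=\lambda^{30},\qquad a=q\lambda^3,\qquad b=q/\lambda^2,\qquad c=q/\lambda,\qquad\text{so that } abc=q^3 .
\]

\subsection{Routers}

A \emph{router} has layers $V_0,\dots,V_{3k}$. For each $i<3k$ divisible by $3$:
\begin{itemize}
\item $V_i$ and $V_{i+1}$ are covered by disjoint copies of $K_{b,a}$;
\item $V_{i+1}$ and $V_{i+2}$ are joined by a $c$-regular bipartite graph, whose edges are \emph{critical};
\item $V_{i+2}$ and $V_{i+3}$ are covered by disjoint copies of $K_{a,b}$.
\end{itemize}
Thus each layer has $|V_0|$ or $\lambda^5|V_0|$ vertices. A \emph{forward path} goes through the layers in order. There are $q^{3k}$ forward paths from each vertex of $V_0$. There are $q^{3k}/(q\lambda^4)$ through each critical edge and $q^{3k}/(q\lambda^3)$ through each other edge.

A router also carries bookkeeping data, which add no edges to it. A \emph{cell} is a copy of $[q]^{2k}$, in which \emph{cell edges} join points that differ in one coordinate. The layers $V_0$ and $V_{3k}$ are partitioned into \emph{start cells} and \emph{end cells}, and each such cell has a \emph{type} in $[q]^T$. Each inner layer has $|V_0|/q^{2k}$ separate cells. Every vertex of that layer has a \emph{home} among their points, and no point is the home of more than $\lambda^5$ vertices.

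A \emph{detour} is a walk of length at most $5k$ from a start cell to an end cell. It may use router edges, cell edges, and steps between a vertex and its home. A forward path from type $\sigma$ to type $\tau$ is \emph{good} if it is the only such forward path and every detour from type $\sigma$ to type $\tau$ contains all its critical edges.

\begin{lemma}\label{router}
For some $T$ with $200k\le T=O(k\lg k)$, there is a router in which
\begin{enumerate}
\item[(a)] $q^{2T}/200\le|V_0|\,q^{3k}\le q^{2T}$;
\item[(b)] each type occurs on at most $q^{T-5k}$ start cells and at most $q^{T-5k}$ end cells;
\item[(c)] no forward path joins two cells of the same type;
\item[(d)] at least half of the forward paths through each edge are good.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: removing short cycles.}
Take an untyped router with $|V_0|=q^{50k}$ and with homes spread evenly. Replace each complete bipartite block by a star with a new center, and include the cells and the edges to homes. Call the result $A$. Its layers and centers form classes $U_0,\dots,U_{5k}$, and its degrees are at most $q^2$. Call every edge other than a cell edge a \emph{link}. Detours become walks of length at most $10k$ in $A$.

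We may rewire the links between any two classes (counting the homes of a layer as a class), keeping all degrees. Let $n_j$ be the number of cycles of length $j$ that contain a link. Choose a wiring for which $(n_2,\dots,n_{20k})$ is lexicographically least. We claim that this vector is zero.

Otherwise, let a link $uv$ lie on such a cycle of the least possible length $j$. At most $q^{41k}$ links are within distance $20k$ of $uv$. So some link $u'v'$ between the same classes is farther away. Replace these two links by $uv'$ and $u'v$. A new cycle of length at most $20k$ must use both new links, a $u$--$v$ path, and a $u'$--$v'$ path. Its length is then at least $2j$. Thus the vector decreases, a contradiction.

\emph{Step 2: labels.}
Let $r=\lceil10^5k\ln q\rceil$ and $\Theta=[25k]^r$. Put $t_0=5k$, $t_{5k}=20k$, and $t_i=10k+i$ for $0<i<5k$. We form a random lift $\tilde A$ of $A$ with fiber $\Theta$. Cell edges are lifted by the identity. Each link is lifted by permutations of $[25k]$, chosen independently for every link and coordinate:
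\begin{itemize}
\item for a link to a home, a uniform permutation;
\item for a link from $U_i$ to $U_{i+1}$, a uniform permutation preserving $[t_i]$, followed by a uniform permutation preserving $[t_{i+1}]$.
\end{itemize}
The lift again represents a router. In a closed walk of $A$ of length at most $20k$, every link is a bridge of the subgraph traversed. Hence such a walk lifts to closed walks. It follows that paths of length at most $20k$ in $\tilde A$ project to paths, and that no link of $\tilde A$ lies on a cycle of length at most $20k$.

For $v\in U_i$, the \emph{label} of $(v,\theta)$ is $\{j:\theta_j>t_i\}$. Labels are constant on start and end cells, and they only shrink along forward paths. A \emph{threat} is a pair consisting of a start cell with label $S$ and an end cell with label $S'\subseteq S$, joined by a path of length at most $10k$. Let $P=|U_0||\Theta|q^{3k}$ be the number of forward paths. We show that the expected number of threats is at most $2P$.

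Fix a path in $A$ from $U_0$ to $U_{5k}$, of length at most $10k$, that begins and ends with a link. Lift it from a uniform $\theta$. The $r$ coordinates evolve independently. Say that a coordinate is \emph{on} when it is in the label. It starts off with probability $1/5$. A forward link never switches it on, and a backward link never switches it off. Each link acts with fresh randomness, as follows.
\begin{itemize}
\item A link between inner classes switches it off with probability at most $1/(10k)$ going forward. It switches it on with probability at least $1/(15k)$ going backward.
\item For a link at $U_0$ or $U_{5k}$, the corresponding bounds are $2/3$ and $1/4$.
\item After a return from a home, it is on with probability at least $1/4$, whatever its earlier state.
\end{itemize}
We have $S'\subseteq S$ only if no coordinate starts off and ends on. Note that $(1-1/(10k))^{10k}\ge1/4$.

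Suppose first that the interior of the path stays in $U_1,\dots,U_{5k-1}$ and that the path has $t\ge1$ backward links. There are at most $|U_0|q^{3k}(10kq^4)^t\le|U_0|q^{3k+5t}$ such paths. A coordinate starts off and ends on with probability at least $\frac15\cdot\frac{t}{30k}\cdot\frac14\cdot\frac13$. So $S'\subseteq S$ has probability at most $q^{-6t}$.

Every other non-forward path returns from a home or goes backward on a link at $U_0$ or $U_{5k}$. After the last such step, it uses at most two links at $U_0$ or $U_{5k}$. A coordinate therefore starts off and ends on with probability at least $\frac15\cdot\frac14\cdot\frac19\cdot\frac14$. So $S'\subseteq S$ has probability at most $q^{-21k}$, while there are at most $|U_0|q^{20k}$ such paths.

Summing over paths and over $\theta$ proves the bound. Fix a lift with at most $2P$ threats, and let $n_0$ be its number of nodes.

\emph{Step 3: types.}
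Let $Q$ be the power of two in $[r,2r)$. Let $T$ be least such that $M=q^T/Q^r\ge\max\{Q^r,n_0^4\}$. Then $200k\le T=O(k\lg k)$. Write a type as a word in $[Q]^r$ together with a \emph{tag} in $[M]$. Let $F$ be the set of pairs of types whose words differ in every coordinate. Then $|F|\ge q^{2T}/4$.

The router is the disjoint union of $\nu=\lfloor q^{2T}/(100P)\rfloor$ copies of the lift. Since $P\le M$, this gives (a). We assign types to each copy independently. For each $j\in[r]$, choose a uniform triple of distinct symbols $x_j,y_j,z_j\in[Q]$.
\begin{itemize}
\item A start cell with label $S$ gets the symbol $y_j$ if $j\in S$, and $x_j$ otherwise.
\item An end cell with label $S'$ gets the symbol $x_j$ if $j\in S'$, and $z_j$ otherwise.
\end{itemize}
The start cells get distinct uniform tags, and independently so do the end cells. If $S'\subseteq S$, the pair of types is uniform in $F$. Otherwise it lies outside $F$. This gives (c).

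A type is expected on at most $q^{T-5k}/100$ start cells, and it occurs at most once per copy. The same holds for end cells. So (b) holds with probability $1-o(1)$, by the Chernoff bound.

Consider a forward path whose pair of types is not that of a threat in another copy. We claim that it is good. Any detour between its types must lie in the same copy and join the same two cells. The detour, the forward path, and at most $4k$ cell edges form a closed walk of length at most $19k$ in $\tilde A$. No link is on a short cycle, so the detour uses every link of the forward path. Hence the path is good. The same argument shows that the forward paths of one copy have distinct pairs of types.

Two given copies share $20$ start tags with probability at most $(n_0^2/(M-n_0))^{20}\le(2/\sqrt M)^{20}$, and likewise for end tags. Since $\nu\le M^4$, with probability $1-o(1)$ no two copies do so. Now fix a copy, its types, and an edge in it that lies on $p\ge q^k$ forward paths. Let $X_i$ count those paths whose pair of types is that of a threat in another copy $i$. The $X_i$ are independent, and
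\[
\sum_i\Ex X_i\le p\cdot2P\nu/|F|\le0.08\,p .
\]
By the Chernoff bound, $\sum_i\min\{X_i,400\}\le p/2$ except with probability $e^{-\Omega(q^k)}$. When no two copies share $20$ tags at either end, every $X_i\le400$. A union bound over the $q^{O(T)}$ edges gives (d).
\end{proof}

\subsection{The Graph}

Fix such a router, and put
\begin{gather*}
B=100T,\qquad E=B+4k+T+1,\qquad H=k+T+E,\qquad R=B+\tfrac{3k-1}{2},\\
D=2H+2R+1,\qquad N=q^D,\qquad W=\lceil q\lambda^4/k\rceil,\qquad\alpha=WN .
\end{gather*}
We use repeatedly that $R+2k+2\le H\le B+8T$ and $R<B+2k$.

\paragraph{Addresses.}
An \emph{address} is a word $u\in[q]^D$, and $\bar u$ is its reversal. The \emph{mirror} of position $p$ is $D+1-p$. The \emph{destination} of $u$ is its subword in positions $k+T+1,\dots,H$. Its \emph{name} is the same subword of $\bar u$. Its \emph{type} is the subword of $\bar u$ in positions $k+1,\dots,k+T$.

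There are four \emph{colors}, the elements of $\{0,1\}^2$. The first bit of a color is its \emph{side}. Within a color, addresses with the same name form a \emph{group}. Those that agree beyond position $H+B$ form a \emph{cluster}, and those that agree beyond position $H$ form a \emph{station}. A group has $q^{E-1}$ clusters. Each is specified by its type and by $B+4k$ further symbols, its \emph{index}.

Unless stated otherwise, a \emph{layer} has one color and one vertex for each address. To \emph{join two layers at position $p$} is to connect every two of their vertices whose addresses agree outside $p$.

\paragraph{Station edges.}
Each color has a layer called the \emph{junction}, several towers, and a ladder.

A \emph{tower} has layers at heights $0,\dots,H-1$, the top one being the junction. Heights $j-1$ and $j$ are joined at position $j$. Vertices of height $0$ are \emph{feet}. All tower vertices, including those of the junction, are \emph{terminals}. One tower of each color is the \emph{main tower}, and its feet are \emph{heavy}.

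The \emph{ladder} has layers $L_0,\dots,L_{H-1}$. The layer $L_j$ is joined to the junction and to $L_{j+1}$ (if present). These joins are at position $j$ for $j\ge1$, and at position $H$ for $j=0$. For $j\ge1$ we omit the edges whose ends have equal addresses. The vertices of $L_0$ are \emph{hubs}.

\paragraph{Spokes and cores.}
For each ordered pair of colors $(\chi,\chi')$, equal or not, color $\chi$ has an \emph{ordinary spoke} with layers $1,\dots,R$. The hubs serve as its layer $0$. Layers $i-1$ and $i$ are joined at position $p_i$, where $(p_1,\dots,p_R)$ is one of three orders.
\begin{itemize}
\item If $\chi$ and $\chi'$ are on the same side, then $p_i=H+i$.
\item If they are on opposite sides and have equal second bits, the order starts with $H+2,\dots,H+k+1$. It continues with the mirrors of the other positions in $(H,H+R]$.
\item Otherwise it starts with $H+k+2,\dots,H+2k+1$, and again continues with the mirrors of the other positions in $(H,H+R]$.
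\end{itemize}
The first position of each order occurs in no later order of this list. Hence \emph{nonempty initial segments of different orders are different sets}.

Take $u$ in layer $R$ of the spoke $(\chi,\chi')$ and $v$ in layer $R$ of the spoke $(\chi',\chi)$. We connect them by a \emph{crossing} if $u$ and $\bar v$ agree outside the middle position. When $\chi=\chi'$, we omit the spoke vertices whose name equals their destination.

For distinct groups $g$ and $g'$, their \emph{core} consists of the spoke vertices of $g$ destined for $g'$ and those of $g'$ destined for $g$. It is a union of butterflies on the \emph{core positions} $H+1,\dots,D-H$. Each station of $g$ is connected to each station of $g'$ by exactly one \emph{forward path}, which has length $2R+1$ from hub to hub. These paths split the core into \emph{bundles}, one for each pair of types.

\paragraph{Same-side cores.}
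We modify each core between two groups on the same side in two ways.

First, we permute clusters. The pairs of clusters in a group $g$ are covered by $q^{E-1}-1$ perfect matchings, which we assign to distinct same-side cores of $g$. When building such a core, we address the clusters of $g$ through a permutation under which matched clusters differ only in position $H+B+1$. The core uses the permuted types and indices, and its layers beyond $B$ use the permuted addresses. Layers $1,\dots,B$ are unaffected.

Second, we insert routers. Order the two groups as $g,g'$. Delete the bundle $(\sigma,\tau)$ whenever the router has a forward path from type $\sigma$ to type $\tau$. Then add a copy of the router for each pair of indices $(s,s')$. Assign its start cells of type $\sigma$ to the cluster $(\sigma,s)$ of $g$, and its end cells of type $\tau$ to the cluster $(\tau,s')$ of $g'$.

The routers are attached through a \emph{special spoke}, one for each ordered same-side pair of colors. Its layers $1,\dots,B$ are built like those of the ordinary spoke. A \emph{fan} is a maximal set of vertices in these layers whose addresses agree outside positions $1,\dots,k$ and $H+1,\dots,H+B$. Layer $B$ of a fan splits into $q^{B-k}$ cells, whose coordinates are positions $1,\dots,k$ and $H+B-k+1,\dots,H+B$.

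A cluster has $q^T$ fans for this core. By Lemma~\ref{router}(b), it is assigned at most $q^{T+B-k}$ router cells, and their number is a multiple of $q^{B+4k}$. Identify these cells with the cells of some whole fans, and delete all unused fans. The inner router layers become layers $B+1,\dots,R$ of the two special spokes. Their vertices take the name and destination of their end of the core. The middle critical edges are the crossings.

\paragraph{Home edges and leaves.}
Every spoke layer $i\ge1$ gets a tower of its own in the same color, different from the main tower. Each vertex of the layer is connected by a \emph{home edge} to the foot with the same address.

For an inner router layer we use its homes instead. The feet with the right name and destination split into $q^{2T+2B+3k}$ cells, whose coordinates are positions $1,\dots,2k$. By Lemma~\ref{router}(a), the copies of the router in one core need at most this many cells per layer. We identify their cells with distinct cells of feet.

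Finally, attach $W$ leaves to each heavy vertex and $\lceil W/\lambda\rceil$ leaves to each other terminal. This completes the graph $G$. It has $O(D^2)\le k^3$ layers, each with at most $\lambda^5N$ vertices. Hence $4NW\le n\le5NW$, and $n/5\le\alpha\le n/4$.

\subsection{No Edge Is Worth Adding}

\begin{lemma}\label{close}
Any two terminals are within distance $D$, and $G$ has diameter at most $D+2$.
\end{lemma}

\begin{proof}
We first show that a terminal of height $i$ is within distance $H$ of every hub in its station. Climbing to the junction takes $H-1-i$ steps and sets positions $i+1,\dots,H-1$ as we wish. We claim that positions $1,\dots,i$ and $H$ can then be corrected in at most $i+1$ steps, ending in $L_0$.

We use induction on $i$. The case $i=0$ is one edge. If position $i$ is already correct, apply the claim for $i-1$. Otherwise let $i,i-1,\dots,i'$ be a maximal run of incorrect positions, and descend through $L_i,\dots,L_{i'}$. If $i'=1$, step to $L_0$. If $i'>1$, enter $L_{i'}$ with a third symbol and return to the junction with the correct one. This takes $i-i'+2$ steps, and the claim for $i'-2$ finishes the job.

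It remains to connect any two stations by a hub-to-hub path of length at most $2R+1$. Stations in different groups have a forward path, through a bundle or a router. For stations in one group, take the core whose matching pairs their clusters, or any same-side core if the clusters coincide. By Lemma~\ref{router}(c), its bundles $(\sigma,\sigma)$ are present. They connect the two stations through layer $B+1$ in $2B+2$ steps.

Every other vertex is adjacent to a terminal, which gives the diameter bound.
\end{proof}

\begin{lemma}\label{ball}
For $t\le D$, at most $\lambda^4q^t$ non-leaves lie within distance $t$ of a given non-leaf.
\end{lemma}

\begin{proof}
The \emph{shape} of a walk is its sequence of layers. We distinguish three kinds of \emph{events}:
\begin{itemize}
\item a home edge;
\item a \emph{bend}, meaning two consecutive edges at the same position or in the same router block;
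\item two consecutive critical edges.
\end{itemize}
Between events, a walk moves monotonically along towers and cores. As $D<5R$, it visits at most three stations. In each station it makes at most three choices of layer: where to leave the ladder, where to go from the junction, and which spoke to take. Counting also its first step, its length, and the following event, there are at most $(k^3)^{12}\le\lambda/4$ possibilities for such a stretch. So at most $(\lambda/4)^{j+1}$ shapes of length at most $t$ have $j$ events.

For a fixed shape, we bound the number of endpoints by multiplying degrees between layers. These are $a$, $b$, or $c$ in routers, at most $\lambda^5$ for home edges, and at most $q$ elsewhere. Cut the shape at its home edges and bends. Within a piece, a step of degree $a$ is followed by $i\ge1$ critical steps and then by a step of degree $b$, unless the piece ends first. These steps contribute $q^{i+2}\lambda^{1-i}$. So a piece of length $s$ with $j'$ events of the third kind contributes at most $\lambda^{3-j'}q^s$.

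Each cut thus costs a factor $\lambda^3$. A home edge saves a factor $q/\lambda^5$. The two steps of a bend stay in one complete bipartite block, or at one position, which saves a factor $b$. At least half of the bends can be chosen disjoint, so each saves $\sqrt b=\lambda^{14}$. Altogether, a shape with $j$ events has at most $\lambda^{3-j}q^t$ endpoints. Summing over $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{noadd}
Every nonedge of $G$ has gain less than $\alpha$.
\end{lemma}

\begin{proof}
By Lemma~\ref{ball} and $W\ge q$, we have $|N_t(u)|\le2W\lambda^4q^{t-1}$ for every vertex $u$ and $0\le t\le D$. By Lemma~\ref{close}, a new edge $uv$ helps a pair $x,y$ only if $d(x,u)+d(v,y)\le D$, up to exchanging $x$ and $y$. It saves that pair at most $D+1$. So its gain is at most
\[
2(D+1)\sum_{t=0}^D|N_t(u)|\,|N_{D-t}(v)|\le8(D+1)^2W^2\lambda^8q^{D-2}<Wq^D .\qedhere
\]
\end{proof}

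\subsection{Every Edge Is Worth Keeping}

A path can leave a spoke for another spoke of the same color in only two ways. It can pass through a hub, or it can take a home edge and a whole tower, which is $H$ steps. The same holds for entering a spoke. Also, a heavy vertex is at distance at least $H+R$ from layer $R$ of every spoke.

\begin{lemma}\label{heavy}
Let $x$ and $y$ be heavy vertices in different groups, and let $X$ and $Y$ be their clusters.
\begin{enumerate}
\item[(a)] Every $x$--$y$ path of length at most $D$ climbs the main tower, steps to a hub, follows a forward path through the core, steps to the junction, and descends the main tower.
\item[(b)] If $X$ and $Y$ are joined by a good path in a copy of the router, then every $x$--$y$ path of length less than $D+2k$ contains the critical edges of that good path.
\end{enumerate}
\end{lemma}

\begin{proof}
At least $H+R$ edges precede the first crossing, and at least $H+R$ follow the last one. Equality forces the form in (a).

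In (b), fewer than $2k$ edges are spare. Traversing the whole tower of a spoke layer would use at least $H-R-1\ge2k$ of them. So the path climbs less than $k$ into any such tower from its foot, and it never falls back by $k$ spoke layers. In particular, it crosses only the core between the groups of $x$ and $y$.

Until its last hub before crossing, the path uses only station edges, the first $k$ layers of spokes, and their home edges. All of these preserve the cluster, so this hub lies in $X$. Symmetrically, the first hub after crossing lies in $Y$. Between these two hubs, excursions into towers change only positions $1,\dots,k$. So the path cannot use the ordinary spokes: it would stay in the bundle for the types of $X$ and $Y$, and that bundle was deleted.

Hence the path uses the special spokes. It first reaches layer $B$ in a cell of $X$, and it last leaves layer $B$ from a cell of $Y$, fewer than $5k$ steps later. An excursion from layer $B$ into the fan or the towers changes only the $2k$ cell coordinates, at most one per step. The same is true of an excursion from an inner layer into its tower. Thus this part of the path yields a detour, in the copy of the router given by the indices of $X$ and $Y$. The claim follows from the definition of a good path.
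\end{proof}

For the remaining edges we use paths to the opposite side. We first show that such paths avoid the set $Z$ of vertices in layers $B+1,\dots,R$ of the same-side spokes, both ordinary and special. Call a crossing \emph{opposite} if it changes side. Note that $Z$ is at distance at least $B+R$ from every opposite crossing, and at least $B+H$ from every heavy vertex.

\begin{lemma}\label{avoid}
Let $z$ be a non-leaf, and consider paths of length at most $D+1$ from $z$ to heavy vertices $y$ on the other side.
\begin{enumerate}
\item[(a)] If $z$ is in a main tower, then every such path avoids $Z$.
\item[(b)] In general, for all but $N/q^2$ choices of $y$, every such path avoids $Z$, unless $z\in Z$ and the path starts with the home edge of $z$.
\end{enumerate}
\end{lemma}

For vertices outside $Z$, let $\omega(v)$ be the address of $v$ if $v$ is on the side of $z$, and the reversed address otherwise. An edge outside $Z$ is either a home edge, which preserves $\omega$, or it \emph{rewrites} one position of $\omega$, possibly with the same symbol.

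\begin{proof}
In (a), a path that meets $Z$ before an opposite crossing has length at least $B+(B+R)+(R+H)$. One that meets $Z$ after an opposite crossing has length at least $R+(R+B)+(B+H)$. Both exceed $D+1$.

For (b), let the \emph{prefix} of a path end with its last crossing into the group of $y$. The prefix has at most $H+R+2$ edges. Crossings exchange name and destination. Otherwise these change only along station edges, one symbol at a time. So prefixes with at most $B/2$ station edges reach at most $3^Eq^{B/2}\le q^{E-3}$ names. We discard all $y$ with these names, and assume that the prefix has more than $B/2$ station edges.

Suppose that the path meets $Z$. If it does so only after the prefix, its length exceeds $B/2+(B+R)+(B+H)>D+1$. So the prefix contains a subpath without crossings that runs between $Z$ and an end of an opposite crossing, in one direction or the other. This subpath connects a same-side spoke with an opposite-side spoke. There are four cases.

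\emph{It uses a hub for both spokes.} Then the prefix has more than $B+R+B/2>H+R+2$ edges, which is impossible.

\emph{It uses a tower for both spokes.} Then it has at least $2H>H+R+2$ edges, which is impossible.

\emph{It uses a tower for the same-side spoke and a hub for the other.} Together with the crossing, this takes at least $H+1+R+1$ edges. So it is the entire prefix. The prefix ends with a crossing, so it must start in $Z$ with a home edge. This is the exception in the statement.

\emph{It uses a hub for the same-side spoke and a tower for the other.} If the crossing comes first, the prefix needs at least $1+H+1+R+1$ edges, which is impossible. So the path goes from $Z$ down layers $B,\dots,1$ to a hub, then to the junction, down a tower, and over a home edge. It then crosses, runs through the other half of the core, and descends the main tower. These steps leave only $R-B-1<2k$ spare edges. Hence the vertex $v$ that follows the last visit to $Z$ is within distance $2k$ of $z$, which leaves at most $q^{4k+2}$ choices for $v$.

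None of the listed steps rewrites the mirror of any of the positions $H+2k+2,\dots,H+B$. So $\omega(y)$ agrees with $\omega(v)$ in all but $2k$ of these $B-2k-1$ mirrors. At most $2\cdot2^Bq^{D-B+8k+3}\le N/q^3$ vertices $y$ have this form, and we discard them too. In total we have discarded at most $3N/q^3\le N/q^2$ vertices.
\end{proof}

\begin{lemma}\label{nodel}
Every edge of $G$ has loss greater than $\alpha$.
\end{lemma}

\begin{proof}
Edges to leaves are bridges. For the other edges, note that an increase in the distance between two vertices is inherited by their leaves.

\emph{Critical edges.}
Each cluster has $q^{H+B}$ heavy vertices. By Lemma~\ref{router}(d), the good paths through a critical edge account for at least
\[
\tfrac12\cdot\frac{q^{3k}}{q\lambda^4}\cdot q^{2(H+B)}=\frac{N}{2q\lambda^4}
\]
unordered heavy pairs. By Lemma~\ref{heavy}(b), deleting the edge increases each of their distances by at least $2k$. The loss is at least $2kW^2N/(q\lambda^4)\ge2\alpha$.

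\emph{Other edges of cores.}
By Lemma~\ref{heavy}(a), two heavy vertices have a unique shortest path if their clusters are joined by a bundle or by a good path. An edge of a bundle lies on $N/q$ such shortest paths. By Lemma~\ref{router}(d), an edge of a fan lies on at least $N/(2q)$, and a noncritical router edge on at least $N/(2q\lambda^3)$. The loss is at least $W^2N/(q\lambda^3)>\alpha$.

For a station edge $e$, it suffices to find $N/(2q)$ pairs of a terminal $z$ and a heavy vertex $y$ for which every path of length at most $D$ uses $e$. The loss is then at least $W^2N/(q\lambda)>\alpha$. We always take $y$ on the side opposite to $z$.

\emph{Ladder edges.}
Let $e$ connect $L_j$ to the junction, and put $i=j$, or let it connect $L_j$ to $L_{j+1}$, and put $i=j+1$. Take $z$ at height $i$ in the main tower, and fix the color of $y$. The \emph{direct route} climbs to the junction, descends through $L_i,\dots,L_0$, follows the core, and descends to $y$. It rewrites each position once. There are $(q-1)^{D-1}$ pairs whose direct route contains $e$ and for which $\omega(z)$ and $\omega(y)$ differ in every position other than that of $e$.

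Take a path of length at most $D$ for such a pair. It avoids $Z$ by Lemma~\ref{avoid}(a). If $j\ge1$, the two words differ everywhere, so no edge is spare. If $j=0$, one edge may be spare. In that case the path can reach a spoke only by rewriting position $H$, or by descending another tower. The latter repeats position $H-1$ and uses a home edge, which is too much.

So in every case the path uses no home edge and rewrites no position twice. It must therefore climb straight to the junction and descend straight through the ladder. To rewrite exactly the positions $1,\dots,i$ there, it must enter at $L_i$. Hence it follows the direct route through $e$.

\emph{Tower edges.}
Let $e=zz'$ go from height $j-1$ to height $j$. Take $y$ of a fixed color such that $\omega(y)$ agrees with $\omega(z')$ in position $j$ and differs from it everywhere else. After removing the exceptions of Lemma~\ref{avoid}(b), at least $N/(2q)$ choices remain. A path of length at most $D$ needs $D-1$ edges for the other positions, so it has one spare edge.

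If the path moves from height $j-1$ to height $j$ in this tower, that step is the spare edge. It must be the first step and must write the symbol of $\omega(y)$, so it is $e$. Otherwise the path leaves the tower by a home edge, which is the spare edge. It must still rewrite position $H$, so it moves along a spoke to a hub, rewriting a core position. It must then traverse a whole core, which rewrites that position again. This is impossible.

\emph{Home edges.}
Let $e$ be the home edge of a spoke vertex $z$, so that $z$ is within distance $D+1$ of every terminal. We find $3N/4$ heavy vertices $y$ for which every path of length at most $D+1$ uses $e$. The loss is then at least $\frac32WN>\alpha$. If $z\in Z$, Lemma~\ref{avoid}(b) provides them.

Otherwise, choose an opposite color whose spoke has a different order from the spoke of $z$. Take a nonexceptional $y$ of this color with $\omega(y)$ differing from $\omega(z)$ everywhere. There are at least $3N/4$ choices. Suppose that a path of length at most $D+1$ avoids $e$. It avoids $Z$ and has one spare edge, and its first edge rewrites a core position. Every crossing rewrites the middle position, so the path crosses exactly once, from the chosen spoke. Consider how it last enters that spoke.

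Suppose that it enters from a hub. To rewrite position $1$, it has already used a home edge or rewritten position $H$ twice. It now either traverses the whole core, repeating the position of its first edge, or uses a home edge on the other side. This takes two spare edges, which is impossible.

Suppose that it enters by a home edge. This is its only spare edge. So the path went straight from $z$ to a hub, and it now goes straight through the rest of the core. Each core position is rewritten exactly once. Hence the initial segment of the order below $z$ equals, as a set, the initial segment that the path skips in the chosen spoke. But the two orders differ, so this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
By Lemmas~\ref{local}, \ref{noadd}, and~\ref{nodel}, $G$ is an equilibrium graph. There are at least $q^{2E}$ same-side cores. Each contains $q^{2(B+4k)}$ routers, and each router has $k|V_0|q\lambda^4$ critical edges. By Lemma~\ref{router}(a), the number of critical edges is at least
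\[
q^{2E+2B+8k}\cdot kq\lambda^4\cdot\frac{q^{2T-3k}}{200}=\frac{kq\lambda^4N}{200}=\Omega(k^2n).
\]
Since $\alpha=\Theta(n)$, the social cost is $\Omega(k^2)$ times the optimum.

We have $\lg n=\Theta(D\lg q)$, $\lg q=\Theta(\lg k)$, and $k\le D=O(k\lg k)$. Hence $D=\Theta(\lg n/\lg\lg n)$ and $k=\Omega(\lg n/(\lg\lg n)^2)$. Heavy vertices in different groups are at distance $D$, which gives the diameter bound.
\end{proof}

\end{document}
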